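# A short proof of Sun's refinements of Lagrange's four-square theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-W. Sun proved that every natural number is a sum $x^2+y^2+z^2+w^2$ of four integer squares in which $x+y+z$ (or $x+2y$, or $x+y+2z$) is a square, or if one prefers a cube, together with many related refinements of Lagrange's theorem. We deduce these results from the three-square theorem by means of a run of six consecutive powers of $2$ and one $4\times4$ matrix. No tables of ternary forms, quaternion arithmetic or computer checks are needed. The same matrix gives short unconditional proofs that $x+3y$, or $x+3y+5z$, can be made a square with $x,y,z,w\in\mathbb Z$.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\ldots\}$. A *representation* of $n\in\mathbb N$ is a quadruple $(x,y,z,w)\in\mathbb Z^4$ with $x^2+y^2+z^2+w^2=n$, and it is *natural* if it lies in $\mathbb N^4$. Lagrange showed that representations always exist. By the Gauss–Legendre theorem (see [N96, p. 23]), a natural number is a sum of three squares exactly when it lies outside
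$$E=\{4^k(8l+7):\ k,l\in\mathbb N\}.\tag{1.1}$$

Sun [S17] showed that a representation can be chosen to satisfy various extra conditions. We give a simpler proof of his five theorems, keeping their numbering.

**Theorem 1.1.** *Let $n\in\mathbb N$, $1\le m\le6$ and $a\in\{1,2,4\}$. Then $n-at^m$ is a sum of three squares for some $t\in\mathbb N$. If $n$ is even, the same holds for $a\in\{8,16\}$.*

*Remark* 1.1. Sun's statement is the case $a\in\{1,4\}$, $m\in\{4,5,6\}$.

*Definition* 1.1 (Sun). An integer polynomial $P(x,y,z,w)$ is *suitable* if every $n\in\mathbb N$ has a natural representation at which $P$ is a square.

Thus $x$ and $2x$ are suitable, by Theorem 1.1 with $m=4$ and $a=1,4$.

**Theorem 1.2.** *Let $n\in\mathbb N$.*

(i) *Both $x-y$ and $2(x-y)$ are suitable.*

(ii) *For $c\in\{1,2,4\}$, some representation of $n$ has $x+y=ct^3$ with $t\in\mathbb Z$.*

(iii) *For $d\in\{1,2\}$ and $m\in\{2,3\}$, some representation of $n$ has $x+2y=dt^m$ with $t\in\mathbb Z$.*

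(iv) *Some representation of $n$ makes $(x+z)(y+w)$ a square.*

(v) *If $n>0$, then $n=4^k(1+4x^2+y^2)+z^2$ for some $k,x,y,z\in\mathbb N$.*

**Theorem 1.3.** *Suppose that $m\in\{2,3\}$ and $(c,d)\in\{(1,1),(1,2),(2,1),(2,2),(2,4)\}$, or that $m=2$ and $(c,d)\in\{(2,3),(2,6)\}$. Then every $n\in\mathbb N$ has a representation with $x+y+cz=dt^m$ for some $t\in\mathbb Z$.*

**Theorem 1.4.** (i) *Given $n\in\mathbb N$, each of the polynomials*
$$\begin{gathered}x(x-y),\quad x(x-2y),\quad (x-y)(x-2y),\quad (x-y)(x-3y),\\ x(x+y-z),\quad (x-y)(x+y-z),\quad (x-2y)(x+y-z)\end{gathered}$$
*vanishes at some natural representation of $n$.*

(ii) *The same is true of $(2x-3y)(x+y-z)$, if $x^2+y^2+13z^2$ represents $8l+5$ for all $l\in\mathbb N$.*

*Moreover, every $n>0$ has natural representations of each of the following kinds:*

(iii) *$z>0$, and $(x-y)z$ is a square;*

(iv) *$y>0$, and $x+4y+4z$ and $9x+3y+3z$ are the legs of a right triangle with positive integer sides;*

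(v) *$w>0$, and a prescribed one of $x^2y^2+y^2z^2+z^2x^2$ and $x^2y^2+4y^2z^2+4z^2x^2$ is a square;*

(vi) *$w>0$, and a prescribed one of $x^4+8y^3z+8yz^3$ and $x^4+16y^3z+64yz^3$ is a fourth power.*

**Theorem 1.5.** (i) *Every $n\in\mathbb N$ has a natural representation with $x^2-y^2$ an even square. The forms $2(x^2-y^2)$, $3(x^2-y^2)$, $x^2-3y^2$ and $3x^2-2y^2$ are suitable.*

(ii) *So are $x^2+ky^2$ $(k=2,3,5,6,8,12)$ and*
$$2x^2+7y^2,\ \ 3x^2+4y^2,\ \ 4x^2+5y^2,\ \ 4x^2+9y^2,\ \ 5x^2+11y^2,\ \ 6x^2+10y^2,\ \ 7x^2+9y^2.$$

Parts (ii) and (iii) of [S17, Theorem 1.3] derive the next two statements from unproved hypotheses and computer checks. We need neither.

**Theorem 1.6.** *Every $n\in\mathbb N$ has* (i) *a representation with $x+3y$ a square, and* (ii) *a representation with $x+3y+5z$ a square.*

*Remark* 1.2. Besides (1.1), the proofs in [S17] quote representation theorems for nine ternary forms. They run a separate induction for each family of linear forms, with initial ranges checked directly or by machine. Our only input is the three-square theorem, apart from one textbook identity of Gauss and Jacobi in Theorem 1.2(v), on which nothing else depends.

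*Remark* 1.3. The closest later work is the following.

- Y.-C. Sun and Z.-W. Sun [SS, Theorem 1.4] combined Theorem 1.1 with Euler's identity. This gives rational solutions in general, and they obtained integral ones form by form.
- Our Lemma 2.3 follows from Mordell's theorem on sums of squares of linear forms, which Hoffmann [H] applied to Sun's problems. It also follows from the factorization of Lipschitz quaternions, as in Machiavelo and Tsopanidis [MT, Section 2]. We replace both theories by sorting four residues modulo $2$, $3$ or $5$. For the moduli $2$ and $5$ this step already occurs in [S17].
- Goldmakher and Pollack [GP] used the three even exponents of Lemma 2.1 to treat $x+y+z+w$. Adding the odd exponents is what yields Theorem 1.1 at once.

*Remark* 1.4. She and Wu [SW] treat $x+3y$ by genus theory, and [MT] treats $x+3y+5z$ by a long analysis of quaternions of norms $3$, $5$ and $7$. With large computations, both papers go on to the stronger statements about natural representations, which we do not reprove. The exceptional-set criterion in Lemma 4.2 appears to be new.

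Sections 2 and 3 contain the proofs of Theorems 1.1–1.3 and 1.4–1.5. Section 4 is needed only for Theorem 1.6. We write $\operatorname{ord}_p$ for the $p$-adic order, with $\operatorname{ord}_p0=\infty$.

## 2. Proofs of Theorems 1.1–1.3

**Lemma 2.1.** *If $n=4^k(8l+7)\in E$, then $n-2^e$ is a sum of three squares for every $e\in\mathbb N$ with $2k-3\le e\le 2k+2$.*

*Proof.* The number $n-2^e$ is positive. For $e=2k-3$ and $e=2k-1$ its $2$-adic order is odd. For the other four exponents it equals
$$4^{k-1}(32l+27),\quad 4^k(8l+6),\quad 4^k(8l+5),\quad 4^k(8l+3).$$
So it never lies in $E$. ∎

*Proof of Theorem* 1.1. If $n\notin E$, take $t=0$. If $n=4^k(8l+7)$, then $a\le4^{k+1}$, since $k\ge1$ for even $n$. Let $t\in\{1,2,4,\ldots\}$ be largest with $at^m\le4^{k+1}$. Then $at^m=2^e$ with $2k+2-m<e\le2k+2$, and Lemma 2.1 applies. ∎

For $b,c\in\mathbb Z$ put
$$D=1+b^2+c^2,\qquad H=\begin{pmatrix}1&b&c&0\\ b&-1&0&c\\ c&0&-1&-b\\ 0&c&-b&1\end{pmatrix}.$$
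The matrix $H$ is symmetric and $H^2=DI$, which is a case of Euler's four-square identity. We treat vectors as columns and write $|\cdot|$ for Euclidean length.

**Lemma 2.2.** *Let $q=(s,A,B,C)\in\mathbb Z^4$ satisfy $|q|^2=Dn$ and*
$$s+bA+cB\equiv cA-bB+C\equiv0\pmod D.\tag{2.1}$$
*Then $q=Hv$ for a representation $v=(x,y,z,w)$ of $n$. In particular, $x+by+cz=s$.*

*Proof.* Put $v=Hq/D$, so that $Hv=q$ and $|v|^2=n$. By (2.1), $x$ and $w$ are integers. Hence so are $y=bx+cw-A$ and $z=cx-bw-B$. ∎

**Lemma 2.3.** *Let $L$ be $x+y$, $x+y+z$, $x+2y$ or $x+y+2z$, and let $D$ be $2$, $3$, $5$ or $6$ respectively. If $s\in\mathbb Z$ and $Dn-s^2$ is a sum of three squares, then $n$ has a representation with $L=s$.*

*Proof.* We claim that every $q\in\mathbb Z^4$ with $|q|^2=Dn$ equals $Gv$, where $v$ is a representation of $n$ and $G$ is an integer matrix with $GG^{T}=DI$. For $D=2,3,5$ it suffices, by Lemma 2.2, to reach (2.1) by permuting the entries of $q$ and changing their signs.

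For $D=3$, take $b=c=1$. The number of entries prime to $3$ is $0$ or $3$. So we can arrange $q\equiv(r,r,r,0)\pmod3$, and (2.1) holds.

For $D=2$ or $5$, take $c=0$ and $b=1$ or $2$. The entries split into two pairs, each with sum of squares divisible by $D$. (For $D=5$, the squares are congruent to $0$ or $\pm1$, and $1$ occurs as often as $-1$.) As $b^2\equiv-1\pmod D$ and $D$ is prime, a choice of signs gives (2.1).

The claim for $D=6$ follows by applying it with $D=2$ and then with $D=3$.

Now choose $q$ with first entry $s$. Then $s=g\cdot v$, where $g$ is the first row of $G$, and $|g|^2=D$. Up to order and signs, each of $2,3,5,6$ is a sum of four squares in only one way. So a signed permutation of $v$ has $L=s$. ∎

*Proof of Theorems* 1.2(ii), 1.2(iii) *and* 1.3. We want $L=dt^m$ with $m\in\{2,3\}$, and $L$ and $D$ as in Lemma 2.3. Suppose that $d\in\{1,2\}$, or that $d=4$ and $D$ is even. Theorem 1.1 gives $t$ such that $Dn-d^2t^{2m}$ is a sum of three squares, and Lemma 2.3 finishes the proof.

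There remains the case $D=6$, $m=2$, $d\in\{3,6\}$. If $6n\notin E$, take $s=0$. Otherwise $6n=4^k(8l+7)$, where $k\ge1$, and $l\ge1$ because $3\mid 8l+7$. For $s=3\cdot2^k$ and $s=3\cdot2^{k-1}$, the number $6n-s^2$ equals $4^k(8l-2)$ and $4^{k-1}(32l+19)$ respectively. Both are sums of three squares. One of these two values of $s$ is $3$ times a square, and the other is $6$ times a square. ∎

*Proof of the rest of Theorem* 1.2. (i) Let $a\in\{1,2\}$. If $2n\notin E$, Lemma 2.3 gives a representation with $x+y=0$, hence a natural one with $x=y$. Otherwise $2n=4^k(8l+7)$ with $k\ge1$. Choose $s\in\{2^{k-1},2^k\}$ so that $as$ is a square. By Lemma 2.1, $2n=s^2+A^2+B^2+C^2$ with $A\ge B\ge C\ge0$. These four numbers have the same parity as $4\mid 2n$, and $A\ge s$ as $2n\ge7s^2$. Thus
$$\tfrac12(A+s,\ A-s,\ B+C,\ B-C)$$
is a natural representation of $n$ with $x-y=s$.

(iv) If $2n\notin E$, Lemma 2.3 lets us take $x+z=0$. Otherwise $\operatorname{ord}_2n$ is odd, so $n=A^2+B^2+C^2$ with $h=(A+B+C)/2\in\mathbb Z$. Then $(h-A,\,h,\,h-B,\,C-h)$ is a representation of $n$ with $x+z=y+w=C$.

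(v) The required shape is preserved under multiplication by $4$, and $n=1$ is trivial. So let $n>1$ and $4\nmid n$. If $n\equiv2,3\pmod4$, then $n-1$ is a sum of three squares, one of them even, and $k=0$ works.

If $n\equiv1\pmod4$, then $n-4=z^2+4u^2+4v^2$ with $z$ odd and positive, and $k=1$ works provided that $u$ or $v$ can be taken even. If both are odd, then $n-4=8l+1$, and we may assume that this is not a square. We now use a classical argument (cf. [JP], [S07]). Setting $z=2j+1$, $u=a+b$, $v=a-b$ turns the equation into $l=j(j+1)/2+a^2+b^2$. The product formulas of Gauss and Jacobi [B06, Section 1.3] give
$$\sum_{j\ge0}X^{j(j+1)/2}\Big(\sum_{a\in\mathbb Z}(-1)^aX^{a^2}\Big)^2=\prod_{j\ge1}(1-X^j)^3=\sum_{j\ge0}(-1)^j(2j+1)X^{j(j+1)/2}.$$
The coefficient of $X^l$ vanishes, so there are as many solutions with $u$ even as with $u$ odd. ∎

## 3. Proofs of Theorems 1.4–1.5

We say that $n$ *has* $R_D$ if some natural representation of $n$ satisfies the corresponding relation:
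$$R_1:x=0,\qquad R_2:x=y,\qquad R_3:x+y=z,$$
$$R_5:x=2y,\qquad R_6:x=|y-2z|,\qquad R_{10}:x=3y.$$
The variables may be permuted freely.

**Lemma 3.1.** *Let $n\in\mathbb N$ and $D\in\{1,2,3,5,6,10\}$, with $n$ even if $D=10$. If $Dn\notin E$, then $n$ has $R_D$. Moreover, at most one of $n,2n,3n,5n,6n,10n$ lies in $E$. Consequently:*

(a) *every $n\in\mathbb N$ has all but at most one of $R_1,R_2,R_3,R_5,R_6$;*

(b) *every $n\in\mathbb N$ has $R_2$ or $R_{10}$.*

*Proof.* For $D=1$ this is the three-square theorem. For $D=2,3,5,6$, apply Lemma 2.3 with $s=0$, take absolute values and reorder. For $D=10$ we have $5(n/2)\notin E$. Hence $n/2=5y^2+z^2+w^2$ by the case $D=5$, and
$$n=(3y)^2+y^2+(z+w)^2+(z-w)^2.$$
For fixed $n$, the condition $Dn\in E$ determines the parity of $\operatorname{ord}_2D$ and the odd part of $D$ modulo $8$. These data distinguish the six values of $D$. This gives (a), and also (b), since $2n\in E$ forces $n$ to be even. ∎

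*Proof of Theorem* 1.4. (i) This is immediate from (a) and (b).

(ii) If $n$ lacks $R_3$, then $3n\in E$, so $n=4^k(8l+5)$. The hypothesis then gives $n=(3u)^2+(2u)^2+z^2+w^2$ with $u,z,w\in\mathbb N$.

(iii) Suppose that $n$ has a natural representation $(x,x,z,w)$, say with $z\ge w$. Use it if $z>0$, and use $(x,0,x,0)$ if $z=0$. If $n$ lacks $R_2$, then (a) gives a natural representation with $x=y+z$ and $z\ge y$. Here $z>0$, since $x\ne y$, and $(x-y)z=z^2$.

(iv)–(vi) If $n$ has $R_1$, we may make any one variable zero and any other positive. Take $x=0<y$ in (iv), which gives the legs $4(y+z)$ and $3(y+z)$. Take $z=0<w$ in (v) and (vi).

Otherwise all entries of every natural representation are positive, and $n$ has both $R_3$ and $R_6$. In (iv) take $x=y+z$, which gives the legs $5x$ and $12x$. For (v) and (vi), let $u$ denote $z$ for the first polynomial and $2z$ for the second. We can arrange $x=|y-u|$. Then $u=y\pm x$, and
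$$x^2y^2+(x^2+y^2)u^2=(x^2\pm xy+y^2)^2,\qquad x^4+8y^3u+8yu^3=(y+u)^4.\qquad∎$$

*Proof of Theorem* 1.5. If $n$ has $R_2$, we can make $x^2-y^2=0$. Otherwise $n$ is even and is a sum of three squares. One of them is even; take it as $x^2$, with $y=0$.

By (a), (b) and homogeneity, each remaining form is suitable because it is a square at both points in its row below.

| Points $(x,y)$ | Forms |
|---|---|
| $(1,0),\ (1,1)$ | $x^2+3y^2,\ \ x^2+8y^2,\ \ 4x^2+5y^2$ |
| $(0,1),\ (1,1)$ | $7x^2+9y^2$ |
| $(1,0),\ (2,1)$ | $x^2-3y^2,\ \ x^2+5y^2,\ \ 4x^2+9y^2$ |
| $(0,1),\ (2,1)$ | $3x^2+4y^2$ |
| $(1,0),\ (1,2)$ | $x^2+2y^2,\ \ x^2+6y^2,\ \ x^2+12y^2$ |
| $(1,1),\ (2,1)$ | $3(x^2-y^2)$ |
| $(1,1),\ (1,2)$ | $5x^2+11y^2$ |
| $(1,1),\ (3,1)$ | $2(x^2-y^2),\ \ 3x^2-2y^2,\ \ 2x^2+7y^2,\ \ 6x^2+10y^2$ |

This proves Theorem 1.5. ∎

## 4. Proof of Theorem 1.6

We use Lemma 2.2 with $(b,c)=(3,0)$ and $(3,5)$, that is, with $D=10$ and $D=35$. Signed permutations no longer suffice to reach (2.1), so we also use reflections. Leaving a bad residue class by rational isometries is a known technique; see [O] and [MT]. A *triple for $M$* will mean $(A,B,C)\in\mathbb Z^3$ with $A^2+B^2+C^2=M$.

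**Lemma 4.1.** *Let $M>0$, $M\equiv9\pmod{20}$ and $M\not\equiv1\pmod3$. Then some triple for $M$ has $A$ odd and $A\equiv\pm2\pmod5$.*

*Proof.* Let $S$ be the set of triples for $M$ with $A$ odd and $3\mid A+B+C$. A triple for $M$ exists, it has an odd entry, and the number of its entries prime to $3$ is not $1$. So a signed permutation of it lies in $S$. Suppose that $A\not\equiv\pm2\pmod5$ throughout $S$.

Let $(A,B,C)\in S$ and $T=(A+B+C)/3$. Then $(A-2T,B-2T,C-2T)\in S$, so
$$2A+B+C\equiv A-2T\not\equiv\pm2\pmod5.\tag{4.1}$$
Work modulo $5$, where $M\equiv-1$. If $A\equiv0$, then one of $B,C$ is $\equiv0$ and the other is $\equiv\pm2$, contrary to (4.1). Hence $A\equiv\pm1$, and each of $B,C$ is $\equiv\pm2A$. Now (4.1) forces $B\equiv C\equiv2A$. Thus $A+2B$ is an odd multiple of $5$ throughout $S$.

Choose $(A,B,C)\in S$ with $\operatorname{ord}_5(A+2B)$ least, and put $h=(A+2B)/5$. As $(A,C,B)\in S$, we have $\operatorname{ord}_5(A+2C)>\operatorname{ord}_5h$. But $(A-2h,\,C,\,B-4h)$ also lies in $S$, and $(A-2h)+2C$ has order $\operatorname{ord}_5h$. This contradicts minimality. ∎

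*Remark* 4.1. Sun conjectured Lemma 4.1 without the condition modulo $3$, and noted its bearing on $x+3y$; see [S19, Theorem 1.2(iii) and Remark 1.2]. The doubling step below is also used in [SW].

*Proof of Theorem* 1.6(i). If $n$ is even, Theorem 1.2(iii) gives a representation $(x,y,z,w)$ of $n/2$ with $x+2y=2t^2$. Then $(y-x,\,x+y,\,z+w,\,z-w)$ represents $n$, and $(y-x)+3(x+y)=(2t)^2$.

For $n=5$ use $(1,0,2,0)$. For any other odd $n$, let $s=9$ if $n\equiv2\pmod3$, and $s=1$ otherwise. Lemma 4.1 applies to $M=10n-s^2$. In the resulting triple, $B$ and $C$ are even, and $5$ divides both $s^2+A^2$ and $B^2+C^2$. After changing signs, $10$ divides $s+3A$ and $C-3B$. Lemma 2.2 now gives $x+3y=s$. ∎

**Lemma 4.2.** *Let $\gcd(s,35)=1$. If $M=35n-s^2$ is a sum of three squares and is not $19$ times a square, then $n$ has a representation with $x+3y+5z=s$.*

*Proof.* Suppose not. Call an entry of a triple for $M$ a *pivot* if its square is $\equiv-s^2\pmod5$. Every triple has a pivot, by the pairing in the proof of Lemma 2.3.

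Let $(A,B,C)$ be any triple with pivot $A$. Choose signs so that $A\equiv3s$ and $C\equiv3B\pmod5$, and put
$$K=B^2+C^2,\qquad (B_0,C_0)=(4s+5A,\ 5s+3A).$$
Then $B_0^2+C_0^2\equiv-s^2-A^2\equiv K\not\equiv0\pmod7$. There are no integers $B',C'$ with
$$B'^2+C'^2=K,\qquad C'\equiv3B'\pmod5,\qquad (B',C')\equiv(B_0,C_0)\pmod7,\tag{4.2}$$
since $(s,A,B',C')$ would satisfy (2.1) with $(b,c)=(3,5)$.

We shall use the following fact: for a quadratic nonresidue $r$ modulo $7$, the solution of $U^2+V^2\equiv r\pmod7$ is unique up to order and signs. Indeed, the only decompositions into squares modulo $7$ are $3=1+2$, $5=1+4$ and $6=2+4$.

*Step* 1: *$A^2\equiv0$ or $s^2\pmod7$.* We have $K=5(U^2+V^2)$ with the integers $U=(2B+C)/5$ and $V=(2C-B)/5$. The map $(U,V)\mapsto(2U-V,\,U+2V)$ multiplies the sum of squares by $5$ and is invertible modulo $7$. Its values satisfy the middle condition of (4.2).

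If $K$ were a residue modulo $7$, then $K/5$ would be a nonresidue. By the fact above, some signed permutation of $(U,V)$ would then map to a solution of (4.2). So $K\equiv-s^2-A^2$ is a nonresidue, which gives the assertion.

*Step* 2: *there is a second pivot.* If $5\mid B$, then $5\mid C$, and by the same fact a signed permutation of $(B,C)$ solves (4.2). Hence $B^2\equiv-C^2\not\equiv0\pmod5$, so $B$ or $C$ is a pivot. Replacing $(B,C)$ by $(C,-B)$ if necessary, assume that $B$ is.

Step 1 applies to $B$ too, so $C^2$ is congruent to $6s^2$, $5s^2$ or $4s^2$ modulo $7$. Only the last is a square. Therefore
$$A^2\equiv B^2\equiv s^2,\qquad C\equiv\pm2B\pmod7.$$

*Step* 3: *$A$ and $B$ are each $\equiv\pm3C\pmod{35}$.* As $A\equiv\pm s\pmod 7$, the pair $(B_0,C_0)$ is $(2s,s)$ or $(-s,2s)$ modulo $7$. If $C\equiv-2B\pmod7$, then one of $\pm(B,C)$, $\pm(C,-B)$ solves (4.2). So $C\equiv2B\pmod7$. Together with $C\equiv3B\pmod5$, this gives $35\mid B+3C$. Exchanging the two pivots gives the assertion for $A$.

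*Step* 4: *descent.* We have shown that every triple for $M$ is congruent modulo $35$ to $\lambda u$, where $7\nmid\lambda$ and $u$ is a signed permutation of $(3,3,1)$. So the set $S$ of triples with $A\equiv B\equiv3C\pmod{35}$ is nonempty. It contains every triple that satisfies these congruences modulo $7$, since they force $u=\pm(3,3,1)$.

The set $S$ is stable under exchanging $A$ and $B$. As $M\ne19C^2$, some member has $A\ne3C$. Choose a member with $\operatorname{ord}_5(A-3C)$ least and put $h=(A-3C)/5$. Then $7\mid h$ and $\operatorname{ord}_5(B-3C)>\operatorname{ord}_5h$. Now $(B,\,A-h,\,C+3h)$ is a triple for $M$ congruent to $(B,A,C)$ modulo $7$, so it lies in $S$. But $B-3(C+3h)$ has order $\operatorname{ord}_5h$, contradicting minimality. ∎

*Remark* 4.2. The exception cannot be dropped, as $n=1$, $s=4$, $M=19$ shows.

*Proof of Theorem* 1.6(ii). The case $n=0$ is trivial. Multiplying a representation by $4$ preserves the required property, so we may assume that $16\nmid n$.

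If $n\equiv1,2\pmod4$, take $s=1$. If $n\equiv3\pmod4$ or $n\equiv8\pmod{16}$, take $s=4$. Then $M=35n-s^2$ is positive, and $M\equiv1,2\pmod4$ or $M\equiv8\pmod{16}$. So $M$ is neither in $E$ nor $19$ times a square.

If $n\equiv4\pmod8$, then $35n-1$ and $35n-81$ are positive and congruent to $3$ modulo $8$. They are not both divisible by $19$, and we take $s=1$ or $s=9$ accordingly.

In every case $s$ is a square and Lemma 4.2 applies. ∎
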